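\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\ka{\mathfrak{a}}
\newcommand\ch{\overline{\mathfrak{a}_+}}
\newcommand\kR{\mathcal{R}}
\newcommand\kS{\mathcal{S}}
\newcommand\kP{\mathcal{P}}
\newcommand\kN{\mathcal{N}}
\newcommand\kE{\mathcal{E}}
\newcommand\la{\lambda}
\newcommand\qed{\hfill$\blacksquare$\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\title{Heckman--Opdam theory with negative multiplicities:\\
sharp global estimates of the heat kernel and of the hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every reduced root system and every negative multiplicity with locally
integrable weight, we determine the $W$-invariant heat kernel up to
multiplicative constants, at all times and all pairs of points. It is comparable
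to the propagator of the attractive delta Bose gas, multiplied by an elementary
factor. We also obtain sharp estimates, uniform in both variables, of the Bessel
function and of the functions $F_\la$ with $\la+\rho$ dominant.
\end{abstract}

\noindent{\bf Key Words:} Hypergeometric functions, root systems, negative
multiplicities, heat kernel, delta Bose gas.

\medskip
\noindent{\bf A.M.S. Classification.} {\it Primary:} 33C67, 35K08.
{\it Secondary:} 33C52, 60J60, 82B23.

\section{Introduction}

The theory of Heckman and Opdam \cite{HO1}, \cite{O2} turns the root
multiplicities of a noncompact symmetric space into a continuous parameter $k$.
For $k>0$, Schapira \cite{S} found the size of $F_0$ and of the heat kernel
$p_t(x,0)$, extending the results of Anker, Ji and Ostellari \cite{AJ},
\cite{AO}. He left open the estimate of $p_t(x,y)$, which Plewa \cite{P} has
recently obtained in rank one. In the flat case, sharp estimates are due to
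Graczyk and Sawyer \cite{GS} in type $A$ and to Anker and Trojan \cite{AT} for
dihedral groups. Langen \cite{L} has upper bounds for all root systems, at a
fixed regular spectral parameter. None of these works allows $k<0$.

Negative multiplicities describe attracting particles. As long as the weight is
locally integrable there is still a harmonic analysis: Opdam \cite{O3} proved the
Plancherel formula, and Delorme \cite{D} described the Schwartz space. But the
particles now bind into clusters, and the spectrum acquires components of lower
dimension. Moreover the difference terms of the Cherednik operators change sign,
so that the maximum principles of \cite{S} are lost, as is the positive integral
formula of McSwiggen and Sahi \cite{MS}. Narayanan and Pasquale \cite{NP} have
recovered the estimates of $F_\la$ from \cite{S} for certain multiplicities of
type $BC$ having a negative value. To our knowledge, no sharp estimate of the
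heat kernel was known in the range of Opdam and Delorme.

We solve the two-point problem in this whole range. Theorem \ref{main} states
that, for all $t>0$ and all $x,y$ in the closed chamber,
$$p_t(x,y)\asymp q_t(x,y)\prod_{\alpha\in\kR^+}
\Big(\frac{t+(1+\alpha(x))(1+\alpha(y))}{t+\alpha(x)\alpha(y)}\Big)^{k_\alpha},$$
where $q_t$ is an explicit sum of $|W|$ positive Gaussian integrals. This $q_t$
is the heat kernel of Yang's system of particles \cite{GuS}, \cite{HO2}. In type
$A$ its expression is the formula of Tracy and Widom \cite{TW}, continued to
attractive coupling as in Prolhac and Spohn \cite{PS}. Opdam \cite{O3} obtained
his Plancherel formula from the residue calculus of Yang's system, and our
theorem shows that the two systems are also comparable pointwise. From it we
deduce a closed estimate of $p_t(x,0)$ and a uniform estimate of $F_\la$.

The proof uses no spectral expansion. Small times are reduced to the Bessel
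function, as in \cite{P}. The upper bound holds because $q_t$ is almost
increasing away from the walls. For the lower bound, we control each term of
$q_t$ by the terms attached to shorter elements of $W$, in the spirit of the
propagation estimates of Sigal and Soffer \cite{SS}. We do not treat
multiplicities of mixed signs, nor the non-invariant semigroup, which does not
preserve positivity when $k<0$.

\section{Preliminaries}

Let $\kR$ be a reduced integral root system spanning a Euclidean space $\ka$ of
dimension $n$. We write $\alpha(x)=(\alpha,x)$. The symbols $\kR^+$, $\Pi$,
$\alpha^\vee$, $r_\alpha$, $W$, $\ka_+$ have their usual meaning, and $x_0$ is
the vector with $\alpha(x_0)=1$ for all $\alpha\in\Pi$. A subset $I\subset\Pi$
generates a subsystem $\kR_I$ and a group $W_I$, with longest element $w_I$.
Objects attached to $\kR_I$ carry a superscript $I$. They are products of an
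object of rank $|I|$ and a Euclidean one, which allows inductions on the rank.
Put $N(w)=\kR^+\cap w\kR^-$. If $w=r_{\alpha_1}\cdots r_{\alpha_l}$ is reduced,
then
\begin{equation}\label{inv}
x-wx=\sum_i\alpha_i^\vee(x)\beta_i,\qquad\text{where }
\{\beta_1,\dots,\beta_l\}=N(w).
\end{equation}

Throughout, $k$ is $W$-invariant, $\kappa_\alpha:=-k_\alpha>0$, and
$$\delta_0=\prod_{\alpha\in\kR^+}|\alpha|^{2k_\alpha}\quad
\text{is locally integrable.}$$
For constant $k$ and irreducible $\kR$ this means $-1/h<k<0$, with $h$ the
Coxeter number. Let $\kappa_*=\min\kappa_\alpha$ and
$\rho=\frac12\sum_{\alpha\in\kR^+}k_\alpha\alpha$, so that
$\alpha^\vee(\rho)=-\kappa_\alpha$ for $\alpha\in\Pi$. A positive coroot which
is not simple is a sum of at least two simple coroots, one of them conjugate to
it. Hence
\begin{equation}\label{gap}
\la\in-\rho+\ch,\quad\beta\in\kR^+\smallsetminus\Pi\quad\Longrightarrow\quad
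\beta^\vee(\la)\ge\kappa_\beta+\kappa_*.
\end{equation}
We often use the fact that an $r_\alpha$-invariant function satisfies
\begin{equation}\label{even}
|\partial_\alpha f(x)|\le C|\alpha(x)|\sup_{[x,r_\alpha x]}|\partial_\alpha^2f|.
\end{equation}
The constants implied by $\asymp$ depend only on $\kR$ and $k$, unless otherwise
stated.

\medskip
\noindent\textit{The heat kernel.} On $\ch$ let $d\mu=\delta\,dx$, where
$$\delta=\prod_{\alpha\in\kR^+}\Big(2\sinh\frac\alpha2\Big)^{2k_\alpha}
=e^{2\rho}m,\qquad m=\prod_{\alpha\in\kR^+}(1-e^{-\alpha})^{2k_\alpha}\ge1 .$$
The closure of the form $\frac12\int|\nabla f|^2d\mu$ on $C_c^\infty(\ch)$
defines a semigroup $P_t$, with generator
$$D=\frac12\Delta+\frac12\sum_{\alpha\in\kR^+}k_\alpha\coth\frac\alpha2\,
\partial_\alpha=\frac12\Delta+\partial_\rho-\sum_{\alpha\in\kR^+}
\frac{\kappa_\alpha}{e^\alpha-1}\partial_\alpha .$$
Its kernel with respect to $\mu$ is denoted by $p_t$ (it corresponds to $p_t^W$
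in \cite{S}). We also use
$\tilde p_t(x,y)=e^{\rho(x+y)+t|\rho|^2/2}p_t(x,y)$, which is a semigroup with
respect to $m\,dx$, and $\gamma_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$.

Local integrability passes to the subsystems $\kR_I$. By homogeneity, the
averages of $\delta_0^{\pm1}$ on a ball $B(x,r)$ are therefore comparable to
$\prod(r+|\alpha(x)|)^{\pm2k_\alpha}$. So $\delta_0$ is an $A_2$ weight,
$\delta$ is one uniformly on balls of radius at most $1$, and $m$ has bounded
integral on unit balls. By \cite{FKS} and \cite{St}, $p_t$ is continuous and
positive, has Gaussian bounds for bounded $t$, and is the transition density of
a conservative diffusion. Positive solutions of the heat equation satisfy the
Harnack inequality
\begin{equation}\label{harnack}
u(t,x)\le C_R\,u(t+1,x')\qquad(t\ge1,\ |x-x'|\le R).
\end{equation}
Let $u$ be $C^1$ in time and $C^2$ on $\ch$, with vanishing normal derivative on
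the walls. Then $\partial_\beta u=O(\beta)$ for all $\beta\in\kR^+$, so
integration by parts produces no boundary term. If $u$ and $(D-\partial_\tau)u$
grow at most exponentially, we get
\begin{equation}\label{dynkin}
P_{t-s}u(s,\cdot)-u(t,\cdot)=\int_s^tP_{t-\tau}(D-\partial_\tau)u(\tau,\cdot)\,d\tau .
\end{equation}
The same facts hold for the weights $\delta_0$ and $e^{2\rho}$.

\medskip
\noindent\textit{The Bessel function.} The weight $\delta_0$ gives a semigroup
$P^0_t$ with generator $\frac12L$, where
$L=\Delta+2\sum k_\alpha\alpha^{-1}\partial_\alpha$. Let $T$ denote the Dunkl
operators and $\Delta_k$ their Laplacian. Dunkl's identity for polynomials
\cite{Du},
$$f(T)g(0)=c_k\int_\ka(e^{-\Delta_k/2}f)(e^{-\Delta_k/2}g)\,
e^{-|x|^2/2}\delta_0\,dx,$$
extends analytically to our $k$. This pairing is thus positive definite, and $k$
is regular in the sense of \cite{DJO}. Consequently the functions $F_\la$ and
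$G_\la$ exist \cite{O2}, and so does the Bessel function $J(x,\xi)$ \cite{O1}.
The latter is entire and $W$-invariant, $J(0,\xi)=1$, $J(sx,\xi)=J(x,s\xi)$, and
$f(T)J=f(\xi)J$ for invariant $f$. In particular $LJ=|\xi|^2J$. R\"osler's
formula \cite{R}
\begin{equation}\label{rosler}
p^0_t(x,y)=c\,t^{-\frac n2+\sum\kappa_\alpha}e^{-(|x|^2+|y|^2)/2t}J(x,y/t)
\end{equation}
remains valid. Indeed, let $(\varphi_\nu)$ be homogeneous invariant polynomials
forming an orthonormal basis for the pairing. The $H_\nu=e^{-L/2}\varphi_\nu$
form an orthonormal basis for the Gaussian measure, $P^0_1H_\nu=\varphi_\nu$,
and $\sum\varphi_\nu(x)H_\nu(y)=e^{-|x|^2/2}J(x,y)$. In particular $J>0$ on
$\ka\times\ka$. We check in the appendix that
\begin{equation}\label{deriv}
|\nabla_x^jJ(x,\xi)|\le C|\xi|^jJ(x,\xi)\qquad(j=1,2).
\end{equation}

\section{Estimates}

\subsection{The Bessel function and small times}

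For $k>0$ and type $A$, the next estimate is that of \cite{GS}.

\begin{theo}\label{flat}
For $x,\xi\in\ch$,
$$J(x,\xi)\asymp e^{(x,\xi)}\prod_{\alpha\in\kR^+}
(1+\alpha(x)\alpha(\xi))^{\kappa_\alpha}.$$
\end{theo}
\textbf{Proof of the theorem:} We argue by induction on the rank. By scaling and
compactness, it suffices to treat unit vectors $\xi$ near a given unit vector
$\xi^0\in\ch$. Let $I=\{\alpha\in\Pi\mid\alpha(\xi^0)=0\}$,
$\kS=\kR^+\smallsetminus\kR_I$ and $b(x)=\min_{\beta\in\kS}\beta(x)$. Write
$\xi=\xi'+\eta$, with $\eta$ in the span of $I$ and $\xi'\perp I$. We may assume
that $\beta(\xi')\ge c>0$ on $\kS$ and that $|\eta|\le1/R$, where $R$ will be
large.

\smallskip
\noindent\textit{Step 1: A supersolution.} Put $\varphi(s)=R+\sqrt{1+s^2}$ and
$$\Theta=\prod_{\beta\in\kS}\varphi(\beta)^{\kappa_\beta},\qquad
G=\Theta\,J^I(\cdot,\xi),\qquad g(x)=\sum_{w\in W}G(wx).$$
The function $G$ is $W_I$-invariant and equals $e^{(\cdot,\xi')}H$, where by
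(\ref{deriv}) the first two derivatives of $\log H$ are $O(1/R)$. Let $x\in\ch$,
and let $w\ne1$ be minimal in $W_Iw$. Then $N(w)\subset\kS$, and (\ref{inv})
gives
\begin{equation}\label{far}
(x-wx,\xi')\ge c|x-wx|\ge c'b(x),\qquad H(wx)=H(x)e^{O(|x-wx|/R)}.
\end{equation}
Thus $g\asymp G$ on $\ch$. We claim that $Lg\le g$.

For $b\ge1$, (\ref{even}) gives $|L\Theta|\le C\Theta/(b(R+b))$. Moreover
$\partial_\beta\log J^I\ge c$ for $\beta\in\kS$, and
$\frac1s-\frac{\varphi'}{\varphi}(s)\ge\frac R{s(R+s)}$. Hence
$$\frac{(L-1)G}G=-2\sum_{\beta\in\kS}\kappa_\beta
\Big(\frac1\beta-\frac{\varphi'}{\varphi}(\beta)\Big)\partial_\beta\log J^I
+\frac{L\Theta}\Theta\le-\frac{cR-C}{b(R+b)}\le-\frac{c'}{b^2},$$
uniformly for large $R$. By (\ref{far}), the $W_I$-invariant function
$g-|W_I|G$ and its first two derivatives are $O(e^{-cb}G)$ within bounded
distance of $x$. With (\ref{even}), this proves the claim for $b\ge b_0$, where
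$b_0$ does not depend on $R$.

Suppose now that $b(x)\le b_0$, and let $E=\sum_we^{(\cdot,w\xi')}$. By
(\ref{far}), the invariant function $g-H(x)E$ and its first two derivatives are
$O(G(x)/R)$ within bounded distance of $x$. On the other hand
$$(L-|\xi'|^2)E(x)=-2\sum_{\beta\in\kR^+}\kappa_\beta
\frac{\partial_\beta E(x)}{\beta(x)}\le-c(b_0)e^{(x,\xi')},$$
as one sees by pairing $w$ with $r_\beta w$. The claim follows if $R$ is large.

\smallskip
\noindent\textit{Step 2: A subsolution.} Put
$G_*=J^I(\cdot,\xi)\prod_\kS\beta^{\kappa_\beta}$, $S=\sum_\kS1/\beta$ and
$g_*=(1-RS)_+^3G_*$. Where $g_*\ne0$ we have $b\ge R$, and
$$(L-1)G_*=O(b^{-2})G_*,\qquad(\nabla\log G_*,\nabla S)\le-cb^{-2},\qquad
LS=O(b^{-3}).$$
Hence $(L-1)g_*\ge(1-RS)_+^2(cR-C)b^{-2}G_*\ge0$ for large $R$. We now fix $R$.

\smallskip
\noindent\textit{Step 3: Conclusion.} Let $f=g$ or $g_*$. By (\ref{rosler}),
$$e^{-t/2}P^0_tf(x)=e^{-|x|^2/2t}\int_{\ka_+}J(x,z/t)\,f(z)\,
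e^{-t/2}p^0_t(0,z)\delta_0(z)\,dz .$$
Fix $x$ and a small $\epsilon>0$, and let $t\to\infty$. Since
$f(z)\le C(1+|z|)^Ce^{(z,\xi)}$ by induction, and
$J(x,z/t)\le e^{C|x||z|/t}$, only the region $|z/t-\xi|\le\epsilon$ contributes.
There $f\asymp G_*$, and
$$G_*(z)e^{-t/2}p_t^0(0,z)\delta_0(z)
=c\prod_{\beta\in\kS}\beta(z/t)^{k_\beta}\;p^{0,I}_t(t\xi,z)\,\delta^I_0(z)$$
has an integral comparable to $1$. So $e^{-t/2}P_t^0f(x)\asymp J(x,\xi)$ for
large $t$. By (\ref{dynkin}), we obtain $cg_*\le J(\cdot,\xi)\le Cg$. With the
induction hypothesis, this gives the upper bound everywhere, and the lower bound
where $RS\le\frac12$. A translation by a fixed multiple of $x_0$ and
(\ref{deriv}) remove this restriction. \qed

From now on we set
$$\Omega_t(x,y)=\prod_{\alpha\in\kR^+}
\Big(\frac{t+\alpha(x)\alpha(y)}{t+(1+\alpha(x))(1+\alpha(y))}
\Big)^{\kappa_\alpha}\le1 .$$

\begin{cor}\label{small}
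For $t\le t_0$, we have $\tilde p_t(x,y)\asymp\Omega_t(x,y)\gamma_t(x-y)$, with
constants depending on $t_0$.
\end{cor}
\textbf{Proof of the corollary:} The function
$\ell=\frac12\log(\delta/\delta_0)$ is smooth and invariant, and its first two
derivatives are bounded. By (\ref{even}), $e^\ell De^{-\ell}-\frac12L$ is a
bounded potential. Hence $p_t(x,y)\asymp e^{-\ell(x)-\ell(y)}p^0_t(x,y)$. Since
$e^{-\ell}\asymp e^{-\rho}\prod(1+\alpha)^{k_\alpha}$, we conclude by
(\ref{rosler}) and Theorem \ref{flat}. \qed

\subsection{The comparison kernel}

For $\alpha\in\kR^+$, let $\sigma_\alpha$ be the measure on $[0,\infty)$ made of
a unit mass at $0$ and the density $2\kappa_\alpha e^{\kappa_\alpha u}$. Let
$\nu_w$ be the image of $\bigotimes_{\alpha\in N(w)}\sigma_\alpha$ under
$u\mapsto\zeta(u)=\sum u_\alpha\alpha^\vee$. Define
\begin{equation}\label{defq}
\psi_w(t,x,y)=\int\gamma_t(x-wy+\zeta)\,\nu_w(d\zeta),\qquad
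q_w=e^{-\rho(x+y)-t|\rho|^2/2}\,\psi_w ,
\end{equation}
and
$$\psi=\sum_{w\in W}\psi_w,\qquad q_t(x,y)=\sum_{w\in W}q_w(t,x,y),\qquad
\Lambda_t(x,y)=\frac{\psi(t,x,y)}{\gamma_t(x-y)}.$$
We often omit $t$ and $y$. Note that $\psi_w(t,x,y)=\psi_{w^{-1}}(t,y,x)$. For
$x,y\in\ch$ we have $(\zeta,x-wy)\ge0$ on the support of $\nu_w$, so that
\begin{equation}\label{crude}
\gamma_t(x-wy+\zeta)\le\gamma_t(x-wy)e^{-|\zeta|^2/2t},\qquad
1\le\Lambda_t\le Ce^{Ct}.
\end{equation}
If $\alpha\in\Pi\smallsetminus N(w)$, then
$N(r_\alpha w)=\{\alpha\}\cup r_\alpha N(w)$. Therefore
\begin{eqnarray}
\psi_{r_\alpha w}(x)&=&\int\psi_w(r_\alpha x-u\alpha^\vee)\,\sigma_\alpha(du),
\label{rec}\\
(\partial_{\alpha^\vee}+\kappa_\alpha)\psi_{r_\alpha w}(x)&=&
-[(\partial_{\alpha^\vee}+\kappa_\alpha)\psi_w](r_\alpha x).\label{robin}
\end{eqnarray}
Each $q_w$ is annihilated by $\frac12\Delta+\partial_\rho-\partial_t$. By
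(\ref{robin}) the normal derivatives of $q_t$ vanish on the walls, and by
(\ref{crude}) only the term $w=1$ survives as $t\to0$. So $q_t$ is the heat
kernel of the weight $e^{2\rho}$ on $\ch$.

The first two lemmas concern arbitrary $x,y\in\ch$. We write
$\bar x_r=x+\frac rt(y-x)$.

\begin{lem}\label{split}
There is a constant $A$ such that, if $\alpha\in\Pi$,
$K=\Pi\smallsetminus\{\alpha\}$ and $\max(\alpha(x),\alpha(y))\ge At$, then
$\psi\asymp\psi^K=\sum_{v\in W_K}\psi_v$.
\end{lem}
\textbf{Proof of the lemma:} By symmetry, assume $\alpha(y)\ge At$. By
(\ref{crude}), the region $|\zeta|\ge Ct$ contributes $O(\gamma_t(x-y))$ to
$\psi_w$ if $C$ is large. Write $w=w'v$, with $v\in W_K$ and $w'$ minimal in
$wW_K$. Then $N(w)=N(w')\sqcup w'N(v)$, and accordingly
$\zeta=\zeta'+w'\zeta''$. Put $x'=w'^{-1}(x+\zeta')$ and $\eta=vy-\zeta''$.
Since $|x'|\ge|x|$,
$$|x-wy+\zeta|^2=|x'-\eta|^2\ge|x-\eta|^2+2(x-x',\eta).$$
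Both $x-w'^{-1}x$ and $-w'^{-1}\zeta'$ are nonnegative combinations of roots
$\beta\in\kR^+\smallsetminus\kR_K$. In the remaining region $|\zeta''|\le C't$,
so these roots satisfy $\beta(\eta)\ge At/2$ for large $A$. Hence
$\gamma_t(x-wy+\zeta)\le e^{-cA|\zeta'|}\gamma_t(x-vy+\zeta'')$, whose integral
is $O(\psi_v)$ for large $A$. \qed

\begin{lem}\label{tame}
Let $t\ge1$, $r,s\ge0$, $x',y'\in\ch$ and
$d=|x'-\bar x_r|+|y'-\bar x_{t-s}|$.
\begin{itemize}
\item[(a)] If $r+s<t$, then
$|\log\Lambda_{t-r-s}(x',y')-\log\Lambda_t(x,y)|\le C(1+r+s+d)$.
\item[(b)] If $r,s\ge1$ and $r+s\le t$, then
$\Omega_r(x,x')\Omega_s(y',y)\le C(1+d)^C\Omega_t(x,y)$. The two sides are
comparable if $r=s=1$, $d$ is bounded, and $x',y'\in x_0+\ch$.
\end{itemize}
\end{lem}
\textbf{Proof of the lemma:} (a) By (\ref{crude}) we may assume that $r+s+d$ is
a small fraction of $t$. If $\max(\alpha(x),\alpha(y))\ge4At$ for some
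$\alpha\in\Pi$, Lemma \ref{split} applies to both terms, and we use induction on
the rank. Otherwise $|x|+|y|\le Ct$, so $|x-x'|+|y-y'|\le C(r+s+d)$. In this
region the derivatives of $\log\Lambda$ are bounded, because the integrals
(\ref{defq}) are carried by $|\zeta|\le Ct$, up to Gaussian tails.

(b) Fix a root, let $a,b,a',b'$ be its values at $x,y,x',y'$, and assume
$a\le b$. For $t\ge1$ the corresponding fraction in $\Omega_t$ is comparable to
$\min(1,a+t/b)$. The fraction in $\Omega_r(x,x')$ is at most $a+r/(r+a')$, and
$rb/t\le C(1+d)(r+a')$. This gives the inequality. In the last situation
$1\le a'\le C(1+a+b/t)$ and $1\le b'\le C(1+b)$. The two fractions are then
bounded below by $c\min(1,a+t/b)$ and by $c$. \qed

The next lemma says that $q_t$ is almost increasing away from the walls.

\begin{lem}\label{mono}
Let $\alpha\in\Pi\smallsetminus N(w)$, $w'=r_\alpha w$, $t\ge1$ and
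$\alpha(x)\ge0$.
\begin{itemize}
\item[(a)] If $\alpha(x)\le ct$, then
$\psi_w(r_\alpha x)\le\psi_w(x)+Ce^{-ct}\psi_{w'}(x)$.
\item[(b)] $\partial_\alpha(q_w+q_{w'})\ge
-Ce^{-ct}(e^{\alpha(x)}-1)(q_w+q_{w'})$.
\end{itemize}
\end{lem}
\textbf{Proof of the lemma:} Put $\kappa=\kappa_\alpha$,
$\tau=t/|\alpha^\vee|^2$, $s=\alpha(x)/2$ and $\epsilon=\kappa/12$. On a line
parallel to $\alpha$, $\psi_w$ is a positive superposition of functions
$f(s)=e^{-(s-\eta)^2/2\tau}$, with $\eta\in\mathbb R$. By (\ref{rec}),
$\psi_{w'}$ is the same superposition of the functions
$g(s)=\int f(-s-u)\sigma_\alpha(du)$. So it suffices to treat one pair $(f,g)$.
We have $g(s)\ge f(-s)$, and integration over
$s+\eta+u\in[\kappa\tau,\kappa\tau+1]$ gives
\begin{equation}\label{stick}
g(s)\ge c\,e^{\kappa^2\tau/2-\kappa(s+\eta)}\qquad
\text{if }s+\eta\le3\epsilon\tau .
\end{equation}
Claim (a) is clear if $\eta\ge0$, and follows from (\ref{stick}) if $\eta<0$.
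For (b) we must bound from below
$$Q=(\partial_s+\kappa)(f+g)=(f(s)+f(-s))
\Big[\Big(\kappa+\frac\eta\tau\Big)\tanh\frac{s\eta}\tau-\frac s\tau\Big].$$
If $s\ge\epsilon\tau$, it is enough that $Q\ge-(\kappa+s/\tau)(f+g)$. Let
$s\le\epsilon\tau$. If $\eta\le2\epsilon\tau$, then (\ref{stick}) gives
$Q\ge-Cs(1+|\eta|)\ge-C'se^{-c\tau}g$. If $\eta\ge2\epsilon\tau$, then $Q\ge0$
for large $\tau$, since $\eta\ge2s$ and $\eta^2\ge2\tau$. For bounded $\tau$ we
use $Q\ge-\frac s\tau(f+g)$. \qed

We finally study each term $\psi_w$ in a region $|x-wy|\le Bt$, $t\ge1$, where
$B$ is fixed. As in Lemma \ref{tame}, the derivatives of $\log\psi_w$ of any
given positive order are bounded there. Let $a=(x-wy)/t$ and
$$\kP_w=\{v\in\ka\mid\beta^\vee(v)\le-\kappa_\beta\text{ for all }
\beta\in N(w)\}.$$
By Laplace's method and convex duality, $t^{-1}\log\psi_w$ converges as
$t\to\infty$, uniformly for bounded $a$, to
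$$\Psi_w(a)=\max_{u\ge0}\Big(\sum\kappa_\beta u_\beta
-\tfrac12|a+\zeta(u)|^2\Big)=\min_{v\in\kP_w}\Big(\tfrac12|v|^2+(v,a)\Big).$$
After adding $\frac12|a|^2$, these functions of $a$ are convex and their limit
is $C^1$. So their gradients converge uniformly too:
\begin{equation}\label{speed}
\nabla_x\log\psi_w=v_w(a)+o(1),
\end{equation}
where $v_w(a)$ is the point at which the minimum is attained.

\begin{lem}\label{key}
Fix $B$, and let $K=\Pi\cap N(w)$. There is $\epsilon_1>0$ such that the
following holds for $t\ge1$ and $x,y\in\ch$ with $|x-wy|\le Bt$.
\begin{itemize}
\item[(a)] Let $\alpha\in K$ and $\alpha(x)\le\epsilon_1t$. Within bounded
distance of $x$, the function $(\partial_{\alpha^\vee}+\kappa_\alpha)\psi_w$ and
its first two derivatives are $O(\psi_{r_\alpha w}(x)+e^{-ct}\psi(x))$.
\item[(b)] Let $\beta\in\kR^+\smallsetminus\kR_K$ have support $I\subset\Pi$,
and let $\beta(x)\le\epsilon_1t$. Then
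$$\partial_{\beta^\vee}\psi_w\ge\frac{\kappa_*}2\psi_w
-C\sum_{\alpha\in K\cap I}\psi_{r_\alpha w}-Ce^{-ct}\psi .$$
\end{itemize}
\end{lem}
\textbf{Proof of the lemma:} By (\ref{robin}), the quantities in (a) are
$O(\psi_{r_\alpha w}(r_\alpha x))$, and Lemma \ref{mono}(a) applies.

In (b) we may assume that $t$ is large. The set $\Sigma=\kR_I\cap w\kR^+$ is a
positive system of $\kR_I$. Let $u\in W_I$ map it to $-\kR_I^+$. Then
$u^{-1}N(uw)=N(w)\cup(-\Sigma)$, so
$$\kP^*:=u^{-1}\kP_{uw}=\kP_w\cap\{v\mid\alpha^\vee(v)\ge\kappa_\alpha
\text{ for all }\alpha\in\Sigma\}.$$
We have $|u^{-1}x-x|\le C\epsilon_1t$, and the function minimized in $\Psi_w$ is
uniformly convex. Therefore
$$\Psi_{uw}\Big(\frac{x-uwy}t\Big)\ge\Psi_w(a)
+\tfrac12\,\mathrm{dist}(v_w(a),\kP^*)^2-C\epsilon_1 .$$
Fix a small $\theta>0$, and take $\epsilon_1$ small compared with $\theta^2$. If
the distance exceeds $\theta$, then $\psi_w\le Ce^{-ct}\psi_{uw}$ and (b) holds.
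Otherwise, by (\ref{speed}), $\nabla\log\psi_w$ is within $2\theta$ of some
$v\in\kP^*$. This proves (b) if $\beta\in\Sigma$.

Suppose that $\beta\notin\Sigma$. The roots $-\alpha$, for $\alpha\in K\cap I$,
belong to $\Sigma$. If they were all simple in $\Sigma$, then
$w_{K\cap I}\Sigma$ would differ from $\Sigma$ only within $\kR_{K\cap I}$, and
it would contain $I$. It would thus be $\kR_I^+$, which forces $\beta\in\Sigma$.
So one of them is not simple, and (\ref{gap}), applied to $\Sigma$, gives
$\alpha^\vee(v)\le-\kappa_\alpha-\kappa_*$. Hence
$\psi_w\le C|(\partial_{\alpha^\vee}+\kappa_\alpha)\psi_w|$, and (b) follows
from (a). \qed

\section{The heat kernel}

\subsection{The global estimate}

\begin{theo}\label{main}
For all $t>0$ and all $x,y\in\ch$,
$$p_t(x,y)\asymp\Omega_t(x,y)\;e^{-\rho(x+y)-\frac t2|\rho|^2}
\sum_{w\in W}\int\gamma_t(x-wy+\zeta)\,\nu_w(d\zeta).$$
In other words, $p_t\asymp\Omega_tq_t$.
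\end{theo}
\textbf{Proof of the theorem:} For bounded $t$, this is Corollary \ref{small}
together with (\ref{crude}). So let $t$ be large. We argue by induction on the
rank, the case of rank $0$ being trivial.

\medskip
\noindent\textit{Step 1: $p_t\le Cq_t$ everywhere.}

\noindent A positive root $\beta$ is a sum of simple roots $\alpha$ with
$\alpha(x)\le\beta(x)$. Hence Lemma \ref{mono}(b) gives, for $t\ge1$,
$$(D-\partial_t)q_t=-\sum_{\beta\in\kR^+}
\frac{\kappa_\beta}{e^\beta-1}\partial_\beta q_t\le Ce^{-ct}q_t .$$
Applying (\ref{dynkin}) to $q_t\exp(C\int_1^te^{-cs}ds)$, we get
$P_{t-1}q_1\le Cq_t$. Since $p_1\le Cq_1$, the claim follows.

\medskip
\noindent\textit{Step 2: For every $A$, $p_t\ge c_Aq_t$ when $|x|,|y|\le At$.}

\noindent For a function $f(\tau,z)$ and $1\le\tau\le t-1$, we write
$$\langle f\rangle_\tau=\int p_{t-\tau}(x,z)f(\tau,z)\,d\mu(z).$$
The functions $q_w$ are now evaluated at $(\tau,z,y)$. Choose $C_0$ such that
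$q_{t+s}(x,y)\le e^{C_0s}q_t(x,y)$ for $s\ge0$, and put
$$\kN(\tau,z)=e^{-c\tau}q_\tau(z,y)+e^{-(C_0+1)\tau}q_{2\tau}(z,y),$$
where $c>0$ may decrease from line to line. By Step 1, (\ref{harnack}) and the
local integrability of $m$, we have for $s\ge1$
$$\int p_{t-\tau}(x,z)q_s(z,y)\,d\mu(z)\le
C\int q_{t-\tau+1}(x,z)q_{s+1}(z,y)e^{2\rho(z)}dz=Cq_{t-\tau+s+2}(x,y).$$
Therefore
\begin{equation}\label{negl}
\langle\kN\rangle_\tau\le Ce^{-c\tau}q_t(x,y).
\end{equation}
By (\ref{crude}) we can fix $B$ such that, if $|z-wy|\ge B\tau$, then $q_w$ and
its derivatives are $O(\kN(\tau,z))$ within bounded distance of $z$. Where
$|z-wy|\le B\tau$, we shall use Lemma \ref{key}.

Fix $w$. Let $K=\Pi\cap N(w)$, $\kS=\kR^+\smallsetminus\kR_K$ and, for a small
$\epsilon>0$,
$$\kE=\kN+\sum_{\alpha\in K}e^{-\epsilon\alpha(z)}q_{r_\alpha w}.$$
We modify $q_w$ so that it satisfies the boundary conditions. Let
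$\varpi_\alpha$ be the fundamental weights. For $\alpha\in K$ set
$\theta_\alpha(z)=\log\sum_{\varpi\in W_K\varpi_\alpha}
e^{(\varpi-\varpi_\alpha,z)}$. This function and its derivatives are
$O(e^{-\alpha(z)})$ within bounded distance of $\ch$. The map
$$\Xi(z)=z+\sum_{\alpha\in K}\theta_\alpha(z)\alpha^\vee$$
is $W_K$-invariant, since all the $(\varpi_\alpha,\Xi)$, $\alpha\in\Pi$, are.
Put $\hat q_w=q_w\circ\Xi$. Then
$$\hat q_w-q_w=\sum_{\alpha\in K}\theta_\alpha\int_0^1
(\partial_{\alpha^\vee}q_w)\big(z+s(\Xi(z)-z)\big)\,ds .$$
This difference, its first two derivatives in $z$ and its derivative in $\tau$
are $O(\kE)$. Indeed, Lemma \ref{key}(a) applies if
$\alpha(z)\le\epsilon_1\tau$, and otherwise $e^{-\alpha(z)}$ is exponentially
small in $\tau$. In the same way $\partial_\beta\hat q_w/(e^\beta-1)=O(\kE)$ for
$\beta\in\kR_K^+$, using (\ref{even}) when $\beta(z)\le1$.

Near the other walls we use a cutoff. For a large $M$, let
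$$S_w=\sum_{\beta\in\kS}e^{-\epsilon\beta},\qquad\chi_w=(1-MS_w)_+^3,\qquad
\phi_w=3M(1-MS_w)_+^2 .$$
These functions are $W_K$-invariant. We drop their index for a moment. Where
$\chi\ne0$, we have $(e^\beta-1)^{-1}\le2S\le2/M$ for $\beta\in\kS$. Also
$\chi\le\phi/M$ and $\nabla\chi=\epsilon\phi\sum_\kS e^{-\epsilon\beta}\beta$.
Hence, with $c_1$ and $C_1$ independent of $\epsilon$ and $M$,
\begin{eqnarray*}
\chi\,(D-\partial_\tau)\hat q_w&\ge&-C_1M^{-1}\phi Sq_w-C\kE,\\
(\nabla q_w+\rho q_w,\nabla\chi)&\ge&c_1\epsilon\,\phi Sq_w-C\kE,\\
(D-\partial_\rho)\chi&\ge&-C_1(\epsilon^2+M^{-1})\phi S .
\end{eqnarray*}
The first line follows from the preceding paragraph. The second is Lemma
\ref{key}(b), the roots with $\beta(z)>\epsilon_1\tau$ contributing $O(\kN)$.
The third uses the convexity of $\chi$ as a function of $S$, and
$|\partial_\beta S|\le C\epsilon^2\beta S$ for $\beta\in\kR_K^+$. We fix
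$\epsilon$ small and then $M$ large, and obtain
\begin{equation}\label{prop}
(D-\partial_\tau)(\chi_w\hat q_w)\ge c\,\phi_wS_wq_w
-C\sum_{\alpha\in K}S_{r_\alpha w}\,q_{r_\alpha w}-C\kN .
\end{equation}
Here we used $e^{-\epsilon\alpha}\le S_{r_\alpha w}$, which holds because
$\alpha\notin N(r_\alpha w)$.

Let $1\le\tau_0\le t-2$. We have $\Omega_s(z,y)\ge c(1+|z-y|)^{-C}$ for $s\ge1$,
so Corollary \ref{small} gives $q_\tau\le C(\tau_0)p_{\tau+1}$ for
$\tau_0\le\tau\le\tau_0+1$. For such $\tau$ we thus have
$\langle q_w\rangle_\tau\le Y$, where
$$Y=C(\tau_0)\,p_{t+1}(x,y)+e^{-c\tau_0}q_t(x,y).$$
The other constants will not depend on $\tau_0$. Put
$$Z_w=\int_{\tau_0}^{t-1}\langle S_wq_w\rangle_\tau\,d\tau,\qquad
Z'_w=\int_{\tau_0}^{t-1}\langle\phi_wS_wq_w\rangle_\tau\,d\tau .$$
The function $\chi_w\hat q_w$ is $W_K$-invariant and vanishes near the other
walls, so (\ref{dynkin}) applies to it. It is at most $C(q_w+\kN)$. With
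(\ref{negl}) and (\ref{prop}), we get
\begin{equation}\label{z1}
\langle\chi_w\hat q_w\rangle_{t-1}+cZ'_w\le
C\sum_{\alpha\in K}Z_{r_\alpha w}+CY .
\end{equation}
Choose $R$ such that $MS_w\le\frac12$ on $Rx_0+\ch$. Let $z,z_1\in\ch$, with
$|z-z_1|\le1$ and $|z_1-wy|\le B\tau$, and let $z'=z+Rx_0$. By (\ref{harnack})
and the bounds on the derivatives of $\log\psi_w$, for $\tau\ge2$,
$$p_{t-\tau}(x,z_1)\,(S_wq_w)(\tau,z_1)\le
C\,p_{t-\tau+1}(x,z')\,(\phi_wS_wq_w)(\tau-1,z').$$
Since $\mu(B(z,1))\le C\delta(z')$, integration gives
$\langle S_wq_w\rangle_\tau\le C\langle\phi_wS_wq_w\rangle_{\tau-1}
+C\langle\kN\rangle_\tau$. Hence
\begin{equation}\label{z2}
Z_w\le CZ'_w+CY .
\end{equation}
The elements $r_\alpha w$ in (\ref{z1}) are shorter than $w$. By induction on
the length, (\ref{z1}) and (\ref{z2}) show that all the $Z_w$ and all the
$\langle\chi_w\hat q_w\rangle_{t-1}$ are $O(Y)$.

On the other hand, take a unit ball in $Rx_0+\ch$ at bounded distance from $x$.
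On it $\chi_w\hat q_w(t-1,\cdot)\ge c\,q_w(t,x,y)$, and its mass for
$p_1(x,\cdot)\,d\mu$ is bounded below. Summing over $w$, we find
$q_t(x,y)\le CY$. For a large fixed $\tau_0$, the second term of $Y$ is absorbed
by the left side. So $p_{t+1}(x,y)\ge c\,q_t(x,y)\ge c'q_{t+1}(x,y)$. As $A$ is
arbitrary, the claim is proved.

\medskip
\noindent\textit{Step 3: There are $A$ and $R$ such that $p_t\ge cq_t$ when
$x,y\in Rx_0+\ch$ and $\max(\alpha(x),\alpha(y))\ge At$ for some
$\alpha\in\Pi$.}

\noindent Let $K=\Pi\smallsetminus\{\alpha\}$, and let $X$ be the bridge of
length $t$ from $x$ to $y$ of the diffusion attached to $\kR_K$. For the moment
$x$ and $y$ are arbitrary points of the closed chamber of $\kR_K$. By the
induction hypothesis, (\ref{crude}) and Lemma \ref{tame}, for $1\le r\le t-1$
the density of $X_r$ is at most
$$Ce^{C(r+|z-\bar x_r|)}\,\gamma_{r(t-r)/t}(z-\bar x_r)\,m^K(z).$$
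Therefore
\begin{equation}\label{moment}
\mathbb E\,e^{|X_r-\bar x_r|}\le e^{Cr}.
\end{equation}
Let $\sigma$ be the first time $r$ at which $|X_r-\bar x_r|=a(1+r)$, and let
$j=\lfloor\sigma\rfloor+2$. On the event $\{\sigma\le t/2\}$, apply
(\ref{moment}) to the bridge started from $X_\sigma$. With conditional
probability at least $\frac12$, the vector $X_j-\bar x_j$ is within bounded
distance of $\frac{t-j}{t-\sigma}(X_\sigma-\bar x_\sigma)$, whose norm is at
least $aj/4$. So, by (\ref{moment}) again,
$$\mathbb P(\sigma\le t/2)\le C\sum_{j\ge2}e^{Cj-aj/4}\le\tfrac14$$
for large $a$. The same holds for the reversed bridge. Put $r^*=\min(r,t-r)$.
With probability at least $\frac12$, we thus have
$|X_r-\bar x_r|\le a(1+r^*)$ for all $r$. Under the hypotheses of this step
$\alpha(\bar x_r)\ge\frac12(R+Ar^*)$. For large $A$ and $R$ we conclude that
$$\mathbb P\big(\alpha(X_r)\ge2+r^*\text{ for all }r\big)\ge\tfrac12 .$$

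On the part of $\ch$ where $\alpha>1$, conjugation by $(\delta/\delta^K)^{1/2}$
transforms $D+\frac12|\rho|^2$ into $D^K+\frac12|\rho^K|^2-V$. Here
$|V|\le Ce^{-\alpha}$, by (\ref{even}) and because $\rho-\rho^K\perp K$. Killing
the process when it leaves this set, we get by the Feynman--Kac formula
$$\tilde p_t(x,y)\ge c\,\tilde p^K_t(x,y)\;
\mathbb E\big[e^{-\int_0^tV(X_r)dr}\,;\ \min_r\alpha(X_r)>1\big]
\ge c'\tilde p_t^K(x,y).$$
Since $\Omega^K_t(x,y)\asymp1$, the induction hypothesis and Lemma \ref{split}
give $\tilde p^K_t\asymp\psi^K\asymp\psi$, as required.

\medskip
\noindent\textit{Step 4: Conclusion.}

\noindent By the first three steps, $\tilde p_{t-2}\le C\psi(t-2,\cdot,\cdot)$
everywhere, and the reverse inequality holds on $(Rx_0+\ch)^2$. We insert these
bounds and Corollary \ref{small} into
$$\tilde p_t(x,y)=\iint\tilde p_1(x,x')\,\tilde p_{t-2}(x',y')\,
\tilde p_1(y',y)\,m(x')m(y')\,dx'dy'.$$
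Let $d=|x'-\bar x_1|+|y'-\bar x_{t-1}|$. The product of the three Gaussian
factors lies between $ce^{-Cd^2}\gamma_t(x-y)$ and $Ce^{-cd^2}\gamma_t(x-y)$. By
Lemma \ref{tame}, the integrand is thus at most
$Ce^{-cd^2}m(x')m(y')\,\Omega_t(x,y)\psi(t,x,y)$. It is at least
$c\,\Omega_t(x,y)\psi(t,x,y)$ when $x'$ and $y'$ lie in unit balls of
$Rx_0+\ch$ at bounded distance from $\bar x_1$ and $\bar x_{t-1}$. The theorem
follows by integration. \qed

\subsection{Estimates of $p_t(x,0)$ and of $F_\la$}

Here is the counterpart of \cite[Theorem 5.2]{S}.

\begin{cor}\label{one}
Let $t>0$ and $x\in\ch$, and let $\la$ be the point of $-\rho+\ch$ nearest to
$x/t$. Then
\begin{eqnarray*}
p_t(x,0)&\asymp&t^{-\frac n2}\prod_{\alpha\in\kR^+}
\Big(\frac{1+t+\alpha(x)}t\Big)^{k_\alpha}
\prod_{\alpha\in\Pi}\Big(1+\min\Big(\sqrt t,\frac1{\alpha(\la+\rho)}\Big)\Big)\\
&&\times\ e^{\frac t2(|\la|^2-|\rho|^2)-(\la+\rho,x)}.
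\end{eqnarray*}
\end{cor}
\textbf{Proof of the corollary:} Let $w_0=w_\Pi$. Since $\nu_w\le\nu_{w_0}$, we
have $\psi\asymp\psi_{w_0}$ at $y=0$. Put
$s_\beta=\beta^\vee(\la)-\kappa_\beta\ge0$. By the choice of $\la$, we have
$\zeta^*:=t\la-x=\sum_\Pi u^*_\alpha\alpha^\vee$, with $u^*_\alpha\ge0$,
$u_\alpha^*s_\alpha=0$ and $|\zeta^*|\le t|\rho|$. Completing the square,
$$\psi_{w_0}=e^{\frac t2|\la|^2-(\la,x)}\int\gamma_t(\zeta(u)-\zeta^*)
\prod_{\beta\in\kR^+}e^{-(\kappa_\beta+s_\beta)u_\beta}\sigma_\beta(du_\beta).$$
By (\ref{gap}), the factors with $\beta\notin\Pi$ have bounded mass, and they
have a unit atom at $0$. When these variables are fixed, the exponential in
$\gamma_t$ lies between two products of one-dimensional Gaussians in the
$u_\alpha$, $\alpha\in\Pi$. Each resulting integral is
$O(1+\min(\sqrt t,1/s_\alpha))$. It has exactly this order when the fixed
variables vanish, by the properties of $u^*$. \qed

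\begin{rem}\emph{We have $q_{w_0}(t,x,y)=q_{w_0}(t,x-w_0y,0)$. Hence
$p_t(x,y)\ge c$ whenever $t\ge1$ and $-t\rho-x+w_0y$ is a nonnegative
combination of positive roots. This term corresponds to all the particles
forming one cluster. It can exceed the Gaussian term $w=1$ by a factor which is
exponential in $t$. In particular the estimates of \cite{S} and \cite{P} do not
remain true for $k<0$.}
\end{rem}

\begin{theo}
For $\la\in-\rho+\ch$ the function $F_\la$ is positive. Uniformly in such $\la$
and in $x\in\ch$,
$$F_\la(x)\asymp\prod_{\alpha\in\kR^+}
\Big(\frac{1+\alpha(x)}{1+\alpha(\la)\alpha(x)}\Big)^{k_\alpha}
\sum_{I\subset\Pi}e^{(w_I\la-\rho,x)}
\prod_{\alpha\in\Pi\smallsetminus I}\min(1,\alpha(\la+\rho)).$$
\end{theo}
\textbf{Proof of the theorem:} By continuity we may take $\la$ generic in
$-\rho+\ka_+$. Let $f=e^{\rho-\la}F_\la$. By the Harish-Chandra expansion
\cite{HO1}, $f(y)$ has a limit $\mathbf c(\la)$ when all the $\alpha(y)$,
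$\alpha\in\Pi$, tend to infinity.

Moreover $f$ is bounded on $\ch$. Indeed, let $\xi$ be the fundamental coweight
dual to $\alpha\in\Pi$. Where $\alpha(y)\ge1$, the Cherednik equations for
$U=(G_\la(wy))_w$ read $\partial_\xi U=(A_\xi+O(e^{-\alpha(y)}))U$. The constant
matrices $A_\xi$ commute, and are triangular with diagonal entries
$(w^{-1}\la-\rho,\xi)$. As $\la$ is regular, they are diagonalizable. Hence
$|U(y+s\xi)|\le Ce^{s(\la-\rho,\xi)}|U(y)|$ for $s\ge0$. Every point of $\ch$ is
reached from a compact set by at most $n$ such moves.

Since $DF_\la=\frac12(|\la|^2-|\rho|^2)F_\la$, (\ref{dynkin}) gives
$$F_\la(x)=\int f\,d\pi_t^x,\qquad
d\pi^x_t(y)=e^{-\frac t2(|\la|^2-|\rho|^2)+(\la-\rho,y)}p_t(x,y)\,d\mu(y).$$
Fix $x$ and let $t\to\infty$. For $\xi$ near $\la$, (\ref{defq}) gives
$\psi(t,x,y)\le C_{x,\la}\,e^{t|\xi|^2/2-(\xi,y)}$. Taking $\xi-\la$ in the
direction of $y-t\la$, we see that $\pi^x_t\{|y/t-\la|\ge\epsilon\}\to0$. Also,
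uniformly for $\xi$ near $\la$,
$$\frac{\psi(t,x,t\xi)}{\gamma_t(t\xi)}\longrightarrow
\Phi_\xi(x):=\sum_{w\in W}e^{(w\xi,x)}\prod_{\alpha\in N(w^{-1})}
\frac{\alpha^\vee(\xi)+\kappa_\alpha}{\alpha^\vee(\xi)-\kappa_\alpha}.$$
By Theorem \ref{main}, the total mass $|\pi_t^x|$ is therefore bounded, and
$F_\la(x)=\lim\mathbf c(\la)|\pi_t^x|$. Since $F_\la(0)=1$, we obtain, with
constants independent of $\la$ and $x$,
$$F_\la(x)=\lim_{t\to\infty}\frac{|\pi^x_t|}{|\pi^0_t|}\asymp
e^{-\rho(x)}\frac{\Phi_\la(x)}{\Phi_\la(0)}
\lim_{t\to\infty}\frac{\Omega_t(x,t\la)}{\Omega_t(0,t\la)}.$$
The $\alpha(\la)$ are bounded below, so the last limit is comparable to the
product over $\kR^+$ in the statement. By (\ref{gap}), the factors of $\Phi_\la$
with $\alpha\notin\Pi$ are comparable to $1$. The others are comparable to
$1/\min(1,\alpha(\la+\rho))$. Finally, among the $w$ with
$\Pi\cap N(w^{-1})=I$, the number $(w\la,x)$ is largest for $w=w_I$. This gives
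the sum in the statement. \qed

\section{Appendix: derivatives of the Bessel function}

We prove (\ref{deriv}). By scaling and invariance, let $|\xi|=1$ and $x\in\ch$.
Let $h_1=1,h_2,\dots$ be a homogeneous basis of the $W$-harmonic polynomials,
and let $U=(h_i(T)J(\cdot,\xi))_i$. The $h_i$ form a basis of the polynomials
over the invariants, and $U(wx)=\pi(w)U(x)$ for a representation $\pi$ of $W$.
Hence
\begin{equation}\label{system}
\partial_zU=M(z,\xi)U+\sum_{\alpha\in\kR^+}k_\alpha
\frac{\alpha(z)}{\alpha(x)}(\pi(r_\alpha)-1)U,
\end{equation}
where $M$ is polynomial.

Suppose that (\ref{deriv}) fails along a sequence $(x_l,\xi_l)$. We may assume
that $\xi_l$ converges, that $\alpha(x_l)$ is bounded for $\alpha$ in some
$K\subset\Pi$, and that it tends to infinity for the other simple roots. Let
$x_l'$ be the projection of $x_l$ on $K^\perp$, and let $U_l(z)=U(x_l'+z)$. For
complex $z$ in a bounded set and large $l$, the entire function $u(s)=U_l(sz)$
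satisfies
$$su'=(M_0+sM_l(s))u,\qquad
M_0=\sum_{\alpha\in\kR_K^+}k_\alpha(\pi(r_\alpha)-1),$$
with $M_l$ holomorphic and uniformly bounded for $|s|\le2$. The recurrence for
the Taylor coefficients of $u$ bounds $u(1)$ in terms of those of order at most
$j_0$, where $j_0>2\|M_0\|$ is fixed.

Let $a_l$ be the norm of the $j_0$-jet of $U_l$ at $0$. By the above, a
subsequence of $U_l/a_l$ converges locally uniformly to a nonzero entire
function. The limit solves (\ref{system}) with $\kR_K^+$ in place of $\kR^+$.
Its first component is not zero, since otherwise this system would make all the
components vanish, by induction on $\deg h_i$. Now (\ref{harnack}), applied to
$e^{t/2}J$, gives $a_l\le CJ(x_l,\xi_l)$. But the derivatives of $J$ at $x_l$
are $O(a_l)$, which is a contradiction. \qed

\begin{thebibliography}{HO2}

\bibitem[AJ]{AJ} J.-Ph. Anker, L. Ji, \emph{Heat kernel and Green function
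estimates on noncompact symmetric spaces}, Geom. Funct. Anal. 9 (1999).

\bibitem[AO]{AO} J.-Ph. Anker, P. Ostellari, \emph{The heat kernel on noncompact
symmetric spaces}, Amer. Math. Soc. Transl. Ser. 2, 210 (2003).

\bibitem[AT]{AT} J.-Ph. Anker, B. Trojan, \emph{Optimal bounds for the Dunkl
kernel in the dihedral case}, J. Funct. Anal. 288 (2025).

\bibitem[D]{D} P. Delorme, \emph{Espace de Schwartz pour la transformation de
Fourier hyperg\'eom\'etrique}, J. Funct. Anal. 168 (1999).

\bibitem[Du]{Du} C. F. Dunkl, \emph{Integral kernels with reflection group
invariance}, Canad. J. Math. 43 (1991).

\bibitem[DJO]{DJO} C. F. Dunkl, M. de Jeu, E. M. Opdam, \emph{Singular
polynomials for finite reflection groups}, Trans. Amer. Math. Soc. 346 (1994).

\bibitem[FKS]{FKS} E. Fabes, C. Kenig, R. Serapioni, \emph{The local regularity
of solutions of degenerate elliptic equations}, Comm. Partial Differential
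Equations 7 (1982).

\bibitem[GS]{GS} P. Graczyk, P. Sawyer, \emph{Sharp estimates for $W$-invariant
Dunkl and heat kernels in the $A_n$ case}, Bull. Sci. Math. 186 (2023).

\bibitem[GuS]{GuS} E. Gutkin, B. Sutherland, \emph{Completely integrable systems
and groups generated by reflections}, Proc. Nat. Acad. Sci. USA 76 (1979).

\bibitem[HO1]{HO1} G. J. Heckman, E. M. Opdam, \emph{Root systems and
hypergeometric functions I}, Compositio Math. 64 (1987).

\bibitem[HO2]{HO2} G. J. Heckman, E. M. Opdam, \emph{Yang's system of particles
and Hecke algebras}, Ann. of Math. 145 (1997).

\bibitem[L]{L} L. Langen, \emph{Uniform bounds on the Dunkl kernel},
arXiv:2607.02176.

\bibitem[MS]{MS} C. McSwiggen, S. Sahi, \emph{The Opdam--Cherednik kernel is the
Laplace transform of a positive measure}, arXiv:2606.15185.

\bibitem[NP]{NP} E. K. Narayanan, A. Pasquale, \emph{Hypergeometric functions of
type $BC$ and standard multiplicities}, arXiv:2008.00337.

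\bibitem[O1]{O1} E. M. Opdam, \emph{Dunkl operators, Bessel functions and the
discriminant of a finite Coxeter group}, Compositio Math. 85 (1993).

\bibitem[O2]{O2} E. M. Opdam, \emph{Harmonic analysis for certain
representations of graded Hecke algebras}, Acta Math. 175 (1995).

\bibitem[O3]{O3} E. M. Opdam, \emph{Cuspidal hypergeometric functions}, Methods
Appl. Anal. 6 (1999).

\bibitem[P]{P} P. Plewa, \emph{Sharp estimates for the Jacobi and trigonometric
Dunkl heat kernels}, arXiv:2609.02576.

\bibitem[PS]{PS} S. Prolhac, H. Spohn, \emph{The propagator of the attractive
delta-Bose gas in one dimension}, arXiv:1109.3404.

\bibitem[R]{R} M. R\"osler, \emph{Generalized Hermite polynomials and the heat
equation for Dunkl operators}, Comm. Math. Phys. 192 (1998).

\bibitem[S]{S} B. Schapira, \emph{Contributions to the hypergeometric function
theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel},
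Geom. Funct. Anal. 18 (2008).

\bibitem[SS]{SS} I. M. Sigal, A. Soffer, \emph{The $N$-particle scattering
problem: asymptotic completeness for short-range systems}, Ann. of Math. 126
(1987).

\bibitem[St]{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces III. The
parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996).

\bibitem[TW]{TW} C. A. Tracy, H. Widom, \emph{The dynamics of the
one-dimensional delta-function Bose gas}, J. Phys. A 41 (2008).

\end{thebibliography}

\end{document}
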